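\documentclass{amsart}

\DeclareMathOperator{\ad}{ad}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Lie}{\mathfrak{lie}}
\newcommand{\Ass}{{\rm Ass}}
\newcommand{\Tr}{\mathfrak{tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ch}{{\rm ch}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[]{A direct proof of triviality of the quadratic
Kashiwara-Vergne problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Alekseev and Torossian proved that, in the version of the
Kashiwara-Vergne (KV) problem adapted to quadratic Lie algebras,
the trace equation is a consequence of the first KV equation.
We prove this theorem by a short computation in the free associative
algebra on two generators: we expand the first equation in $e^x-1$ and
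$e^y-1$, sort its terms by their first and last letters, and take the
trace. The generating series of Bernoulli numbers arises as the
quotient of $z=\ln(e^ye^x)$ by $e^z-1$.
\end{abstract}

\maketitle

Fix a field $\K$ of characteristic zero. Let
$\Ass_2=\K\langle\langle x,y\rangle\rangle$ be the algebra of formal
power series in two non-commuting variables, and let
$\Lie_2\subset\Ass_2$ be the space of Lie series. We write
$\ch(x,y)=\ln(e^xe^y)$ and $\ad_\alpha\beta=\alpha\beta-\beta\alpha$.

Sorting the words of $\alpha\in\Ass_2$ by their last letter gives
$$
\alpha=\alpha_0+(\partial_x\alpha)\,x+(\partial_y\alpha)\,y,
\qquad \alpha_0\in\K,
$$
and this formula defines $\partial_x$ and $\partial_y$.
We shall use two linear projections of $\Ass_2$. The projection $R$
keeps the words which \emph{end} with $y$, so that
$R\alpha=(\partial_y\alpha)y$. The projection $L$ keeps the words which
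\emph{begin} with $y$. All other words, including the empty one,
are sent to zero.

Let $\tau$ be the continuous anti-automorphism of $\Ass_2$ with
$\tau(x)=-x$ and $\tau(y)=-y$. It acts by $-1$ on $\Lie_2$. Up to a
sign depending on the length, it writes each word backwards, and so
$\tau L=R\tau$. The quotient of $\Ass_2$ by the span of commutators
is denoted by $\Tr_2$. Dividing further by all $\alpha$ with
$\tau(\alpha)=-\alpha$, we get the space $\Tr_2^{quad}$.
The quotient maps from $\Ass_2$ are called $\tr$ and $\tr^{quad}$.
Thus $\tr^{quad}$ factors through $\tr$, vanishes on $\Lie_2$, and
satisfies $\tr^{quad}\circ\tau=\tr^{quad}$. Finally, put
$$
f(t)=\frac{t}{e^t-1}-1+\frac{t}{2}.
$$

In this notation, the question raised by Kashiwara and Vergne
in \cite{KV} reads as follows.

\vskip 0.2cm

{\bf Kashiwara-Vergne problem}: Construct $A,B\in\Lie_2$ satisfying
the two equations
\begin{equation} \label{kv1}
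(1-\exp(-\ad_x))A+(\exp(\ad_y)-1)B=x+y-\ch(y,x),
\end{equation}
\begin{equation} \label{kv2}
\tr(x(\partial_xA)+y(\partial_yB))=
\frac12\,\tr\big(f(x)+f(y)-f(\ch(x,y))\big).
\end{equation}

\vskip 0.2cm

Any solution yields the Duflo isomorphism \cite{Duf} for every finite
dimensional Lie algebra $\g$. Suppose that $\g$ is quadratic, which
means that it has a non-degenerate invariant symmetric bilinear form.
The operators of the adjoint representation are then skew-symmetric,
and $\tau$ corresponds to transposition, which preserves traces.
For such $\g$ it is therefore enough to solve a weaker problem,
formulated in \cite{ATquad}.

\vskip 0.2cm

{\bf Quadratic Kashiwara-Vergne problem}: Construct $A,B\in\Lie_2$
satisfying \eqref{kv1} together with
\begin{equation} \label{kvquad}
\tr^{quad}(x(\partial_xA)+y(\partial_yB))=
\frac12\,\tr^{quad}\big(f(x)+f(y)-f(\ch(x,y))\big).
\end{equation}

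\vskip 0.2cm

The quadratic case was settled by Vergne \cite{V}, and again by
Alekseev and Meinrenken \cite{AMquad} by means of Poisson geometry.
The general case came later, through deformation quantization \cite{AM}
and through Drinfeld associators \cite{AT}. Alekseev and Torossian then
found that the quadratic trace equation imposes no condition at all:

\begin{theorem}[\cite{ATquad}, Theorem 1] \label{main}
If $A,B\in\Lie_2$ satisfy \eqref{kv1}, then they also satisfy
\eqref{kvquad}.
\end{theorem}

Their proof, which Rouvi\`ere adapted to solvable Lie algebras
\cite{Rou}, starts from Drinfeld's description \cite{Dr} of the
solutions of $\sum_i[x_i,a_i]=0$. It integrates a solution of
\eqref{kv1} to an automorphism, and uses the cocycle property of the
divergence to obtain a functional equation in three variables for the
left hand side of \eqref{kvquad}. This equation is solved degree by
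degree up to an unknown series in one variable, which is then
determined by expanding \eqref{kv1} to second order in $y$.

The proof below needs none of these steps, and it relies on no outside
result. It consists of evaluating the single expression
$$
\tr^{quad}\big((R-L)(B-A)\big)
$$
in two ways. The first evaluation does not involve \eqref{kv1}.
It uses the $\tau$-invariance of $\tr^{quad}$ in the same spirit as the
proof of Proposition 2 in \cite{ATquad}, attributed there to Vergne.

\begin{proposition} \label{left}
For all $A,B\in\Lie_2$,
$$
\tr^{quad}\big((R-L)(B-A)\big)=
2\,\tr^{quad}(x(\partial_xA)+y(\partial_yB)).
$$
\end{proposition}

\begin{proof}
For $\alpha\in\Lie_2$ we have $\tau(L\alpha)=R\tau(\alpha)=-R\alpha$,
and hence $\tr^{quad}((R-L)\alpha)=2\,\tr^{quad}(R\alpha)$.
Apply this to $\alpha=B-A$, and note that
$$
R(B-A)=(\partial_yB)y+(\partial_xA)x-A,
\qquad \tr^{quad}(A)=0. \qedhere
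$$
\end{proof}

The second evaluation can be done already in $\Tr_2$, and it does not
require $A$ and $B$ to be Lie series.

\begin{proposition} \label{right}
Let $A,B\in\Ass_2$ have zero constant terms and satisfy \eqref{kv1}.
Then
\begin{equation} \label{identity}
\tr\big((R-L)(B-A)\big)=\tr\big(f(x)+f(y)-f(\ch(x,y))\big).
\end{equation}
\end{proposition}

Comparison of first and last letters was used by Schneps
(\cite{Sch}, Proposition 2.3) to study the homogeneous equation
$[x,A]+[y,B]=0$. We apply it to \eqref{kv1} itself, after expanding in
$e^x-1$ and $e^y-1$ as in Fox's free differential calculus \cite{Fox}.

\begin{proof}
Put $z=\ch(y,x)$ and
$$
\begin{gathered}
p=e^x-1,\qquad q=e^y-1,\qquad a=e^{-x}A,\qquad b=Be^{-y},\\
\xi=\frac{x}{e^x-1},\qquad \eta=\frac{y}{e^y-1},\qquad
\zeta=\frac{z}{e^z-1},
\end{gathered}
$$
where the last three elements are values of the power series
$t/(e^t-1)$. The left hand side of \eqref{kv1} is
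$A-e^{-x}Ae^x+e^yBe^{-y}-B=[p,a]+[q,b]$.
Since $e^z-1=e^ye^x-1=p+qe^x$, equation \eqref{kv1} becomes
\begin{equation} \label{pq}
pa-ap+qb-bq=p\xi+q\eta-(p+qe^x)\zeta .
\end{equation}

The series $p$ and $q$ are $x$ and $y$ multiplied by invertible series.
So every element of $\Ass_2$ with zero constant term has a unique
expression $p\alpha_1+q\alpha_2$, and its image under $L$ is
$q\alpha_2$. Write $a=pa_1+qa_2$ and $b=pb_1+qb_2$.
Equating the coefficients of $p$ and of $q$ in \eqref{pq}, we find
\begin{align}
a-a_1p-b_1q&=\xi-\zeta, \label{first}\\
b-a_2p-b_2q&=\eta-e^x\zeta. \label{second}
\end{align}

To eliminate $\zeta$, multiply \eqref{first} on the left by $e^x$ and
subtract the result from \eqref{second}:
$$
b-A+(e^xa_1-a_2)\,p+(e^xb_1-b_2)\,q=\eta-e^x\xi .
$$
Now apply $R$. It kills $e^x\xi$ and all elements $\alpha p$, it fixes
all elements $\alpha q$, and $R\eta=\eta-1$. Therefore
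$$
Rb-RA+e^xb_1q-b_2q=\eta-1 .
$$
Adding \eqref{first} to this equality gives
\begin{equation} \label{sum}
(a-a_1p)-RA+(Rb+pb_1q-b_2q)=\xi+\eta-\zeta-1 .
\end{equation}

We claim that the trace of \eqref{sum} is \eqref{identity}.
From $A=a+pa$ and $B=b+bq$ we read off
$$
LA=qa_2,\qquad LB=qb_2+qb_2q,\qquad RB=Rb+pb_1q+qb_2q .
$$
By cyclicity of the trace, the two brackets in \eqref{sum} contribute
$$
\begin{gathered}
\tr(a-a_1p)=\tr(a-pa_1)=\tr(LA),\\
\tr(Rb+pb_1q-b_2q)=\tr(Rb+pb_1q-qb_2)=\tr(RB-LB).
\end{gathered}
$$
Thus the left hand side of \eqref{sum} has trace $\tr((R-L)(B-A))$.
The right hand side equals
$$
f(x)+f(y)-f(z)-\tfrac12(x+y-z).
$$
Here $x+y-z=[p,a]+[q,b]$ has zero trace, and
$\tr f(z)=\tr f(\ch(x,y))$ because $\ch(x,y)=e^xze^{-x}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Project \eqref{identity} to $\Tr_2^{quad}$, rewrite its left hand side
by Proposition \ref{left}, and divide by $2$. The result is
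\eqref{kvquad}.
\end{proof}

\begin{remark}
The combination of \eqref{first} and \eqref{second} taken in
\eqref{sum} was suggested by Turaev's homotopy intersection form, for a
disk with two holes whose boundary loops are $e^x$, $e^y$ and $e^ye^x$.
Massuyeau and Turaev \cite{MT} describe intersection forms of surfaces
by Fox calculus, and Bernoulli numbers appear in their formulas. The
connection between operations on loops and the full KV problem is due
to Alekseev, Kawazumi, Kuno and Naef \cite{AKKN}.
\end{remark}

\end{document}
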